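\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{Rc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hess}{Hess}
\newcommand{\Ro}{\mathring R}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Maldacena's Neumann condition]{Maldacena's Neumann condition for
asymptotically hyperbolic Bach-flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maldacena proposed that a Neumann condition at conformal infinity singles out the
Einstein metrics among the solutions of conformal gravity. We prove this for the
full nonlinear equation, near every Einstein solution with generic conformal
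infinity and on manifolds of any topology. Precisely, for a residual set of
conformal infinities, every Bach-flat metric that obeys the Neumann condition and
is close to a Poincar\'e-Einstein filling is itself conformally
Poincar\'e-Einstein. The same holds in every even dimension, with the
Fefferman-Graham obstruction tensor in place of the Bach tensor. The main step is
to show that square-integrable partially massless modes, which can occur, are
destroyed by a perturbation of conformal infinity.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Since the work of Fefferman and Graham \cite{FG} and Graham and Lee
\cite{GL}, asymptotically hyperbolic Einstein metrics have been studied as
solutions of a boundary value problem whose data are conformal classes. In four
dimensions they also solve a conformally invariant equation of fourth order, the
Bach equation $B=0$, which is the field equation of conformal gravity. Maldacena
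\cite{Mal} argued that one additional boundary condition removes the solutions
that are not Einstein, so that the two theories agree classically.

His argument linearizes about a space of constant curvature; see also
\cite{AO,AAO,LPP}. Alaee and Woolgar \cite{AW} took up the nonlinear question in
Riemannian signature by means of formal power series. They found that the Neumann
condition does not by itself make a formal solution Einstein, and that the next
coefficient of the series must be fixed too. Any selection of Einstein metrics
must therefore come from the interior of the manifold. Here we prove that it does.

Let $\bar M$ be a compact connected manifold of even dimension $n\ge4$, with
interior $M$, nonempty boundary $\Sigma$, and a fixed defining function $\rho$. Set
\[
E_g:=\ric_g+(n-1)g .
\]
A metric $g$ on $M$ is \emph{Poincar\'e-Einstein} if $E_g=0$ and $\rho^2g$ extends
to a smooth metric on $\bar M$. (In even dimensions, smoothness follows from
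$C^2$ conformal compactness and smoothness of conformal infinity \cite{CDLS}.) We
call $(M,g)$ a \emph{filling} of its conformal infinity
$(\Sigma,[\rho^2g|_{T\Sigma}])$.

A smooth metric $\bar g$ on $\bar M$ obeys the \emph{Neumann condition} if, for
some defining function $\sigma$, the metric $g=\sigma^{-2}\bar g$ has
$|E_g|_g=O(\sigma^{n/2})$. When $n=4$ this means that $\Sigma$ is umbilic.
Equivalently, the conformal class contains a metric $x^{-2}(dx^2+h_x)$ with
$\partial_xh_x=0$ at $x=0$, which is Maldacena's condition.

\subsection{Four bulk dimensions}
Say that a Poincar\'e-Einstein $4$-metric $g$ has the \emph{selection property} if
$\rho^2g$ has a neighbourhood in $C^{n+1}(\bar M)$ in which every smooth Bach-flat
metric obeying the Neumann condition is conformal on $M$ to a Poincar\'e-Einstein
metric. The nearby metrics may have a different conformal infinity. Our main
result is the following.

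\begin{theorem}\label{main}
Let $\Sigma$ be a closed $3$-manifold. There is a set $\mathcal R$ of conformal
classes on $\Sigma$, residual and hence dense in the $C^\infty$ topology, such
that every Poincar\'e-Einstein filling of every class in $\mathcal R$ has the
selection property.
\end{theorem}

Nothing is assumed about the topology, curvature or stability of the filling, or
about the Yamabe type of its boundary.

\begin{corollary}\label{cor}
Consider a $C^\infty$-continuous path of Bach-flat metrics on $\bar M^4$ that obey
the Neumann condition and induce a fixed class in $\mathcal R$. If one of them is
conformally Poincar\'e-Einstein, then all of them are.
\end{corollary}

On these solutions the action of conformal gravity is given by Anderson's formula
$\frac14\int|W|^2=8\pi^2\chi(M)-6V$, where $V$ is the renormalized volume
\cite{An1}. Thus, near each such filling, the two theories have the same solutions
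and equivalent actions.

\subsection{The hypotheses and partially massless modes}
Theorem \ref{main} is local in the space of metrics and generic in the boundary
data. Two elementary examples show why it has this form.

First, the product of a unit hemisphere with a unit $2$-sphere is Bach-flat and
has totally geodesic boundary. Its Weyl tensor is nonzero on the boundary, whereas
that of a compactified Poincar\'e-Einstein $4$-metric vanishes there. So the
Neumann condition alone does not suffice. (The formal statement in
\cite[Theorem 5.1]{BG} therefore needs a further hypothesis. We do not use it.)

Second, let $(\Sigma_0,h)$ be a closed hyperbolic manifold. The metric
$d\theta^2+h$ on $[0,\ell]\times\Sigma_0$ is locally conformally flat and obeys
the Neumann condition. Its Einstein scales are the linear combinations of
$\cos\theta$ and $\sin\theta$, so it is conformally Poincar\'e-Einstein only for
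$\ell=\pi$. That Poincar\'e-Einstein metric lacks the selection property.

What can obstruct selection is an eigenvalue. At an Einstein metric, the
linearized Bach operator on transverse tracefree (TT) tensors is a multiple of
$L(L-2)$, where $L$ is the Einstein operator. Solutions of $Lv=2v$ are called
partially massless \cite{DJW}. The Neumann condition removes those that decay
slowly, but not those in $L^2$. Write $\nu_\lambda(g)$ for the dimension of the
space of $L^2$ TT solutions of $Lv=\lambda v$, and call $g$ \emph{nondegenerate}
if $L$ has no $L^2$ kernel.

\begin{theorem}\label{spec}
Let $n\ge4$ be even, let $\Sigma$ be a closed $(n-1)$-manifold, and let
$0<\lambda<(n-1)^2/4$. For a residual set of conformal classes on $\Sigma$, every
Poincar\'e-Einstein filling $g$ is nondegenerate and has $\nu_\lambda(g)=0$.
\end{theorem}

The nondegeneracy is a version of a theorem of Anderson \cite{An2}, and follows
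from Sard's theorem and Biquard's unique continuation theorem \cite{Bi2}; compare
also \cite[\S6]{X}. The new assertion is $\nu_\lambda(g)=0$. The usual arguments
for generic spectral properties \cite{Uh} perturb the operator in the interior,
which the Einstein equation forbids here. We instead compute the second variation
of the eigenvalue under a high-frequency wave on conformal infinity. When the
results for two polarizations are subtracted, one term survives, and it has a sign.

\subsection{Higher bulk dimensions}
For even $n\ge6$, define the selection property in the same way, with the
obstruction tensor $\mathcal O$ of \cite{FG} in place of $B$.

\begin{theorem}\label{high}
Theorem \ref{main} and Corollary \ref{cor} hold in every even bulk dimension
$n\ge6$ for the equation $\mathcal O=0$.
\end{theorem}

\subsection{Some open questions}
We do not know whether $\nu_2(g)>0$ always causes selection to fail when $n=4$.
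We also do not treat Lorentzian signature, where one would first need a
well-posed initial-boundary value problem for the Bach equation.

\subsection{Preview}
Section 2 collects the linear theory and the deformation theory. Section 3 deduces
selection from $\nu_2=0$ when $n=4$. Section 4 proves Theorem \ref{spec} for all
even $n$, and then Theorem \ref{main}. Section 5 treats the obstruction tensor.

\section{Preliminaries}

\subsection{Notation and conventions}
Put $m=n-1$ and $\Delta=\tr\nabla^2$. For a symmetric $2$-tensor $z$ and a
$1$-form $\xi$, let $(\Ro z)_{ac}=R_{abcd}z^{bd}$ and
\[
Lz=-\Delta z-2\Ro z,\quad Jz=z-\tfrac12(\tr z)g,\quad \beta z=-\dv Jz,\quad
\delta^*\xi=\tfrac12\mathcal L_\xi g .
\]
If $E_g=0$ and $E'$ denotes the linearization of $E$ at $g$, then
\begin{equation}\label{id}
\begin{gathered}
E'=\tfrac12L-\delta^*\beta,\qquad \beta L=(m-\Delta)\beta,\\
2\beta\delta^*=m-\Delta,\qquad \tr L=(2m-\Delta)\tr ,
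\end{gathered}
\end{equation}
and $JE'$ is formally self-adjoint.

Near $\Sigma$, a Poincar\'e-Einstein metric has the normal form
$g=x^{-2}(dx^2+h_x)$ with $h_x=h+O(x^2)$. Set $r=-\log x$. We take components in
$g$-orthonormal frames $\partial_r,xe_i$, where the $e_i$ are parallel in $x$ for
$dx^2+h_x$. A tensor on $\Sigma$ is identified with the tangential tensor having
the same components. The notation $z=O(x^\mu)$ bounds the $g$-norms of $z$ and of
its covariant derivatives. The spaces $H^j$ and
$C^{j,\alpha}_\mu=\rho^\mu C^{j,\alpha}$ are defined using $g$. The letter $\ep$
denotes a small positive number.

\subsection{Asymptotically hyperbolic metrics}
We use the following facts, for $g$ Poincar\'e-Einstein and $0\le\lambda<m^2/4$.

\begin{enumerate}
\item The operator $L-\lambda:H^{j+2}\to H^j$ is Fredholm of index zero, and
$L\ge m^2/4$ on hyperbolic space. For $0<\mu<m$, the operator
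$L:C^{j+2,\alpha}_\mu\to C^{j,\alpha}_\mu$ is Fredholm, its kernel is the $L^2$
kernel, and its range is the annihilator of that kernel. The operators $m-\Delta$
on $1$-forms and $n-\Delta$ on functions are invertible on $L^2$ and for the
H\"older weights $-1<\mu<n$. See \cite{Lee}.
\item If $z\in L^2$ and $(L-\lambda)z$ is polyhomogeneous, then $z$ is
polyhomogeneous: it has an expansion in terms $x^\mu(\log x)^p$ with coefficients
smooth on $\Sigma$ \cite{Ma1}.
\item There are $r_0$ and $C$ such that, for all large $\Lambda$ and all tensors
$U=O(x^\infty)$ supported in $\{r>r_0\}$,
\begin{equation}\label{carl}
\Lambda^{3/2}\|U\|_0+\Lambda^{-1/2}\|U\|_2\le C\|\Delta U\|_0 .
\end{equation}
Here $\|U\|_j^2=\sum_{i\le j}\int_{r>r_0}e^{2\Lambda r}|\nabla^iU|^2$. This is
Mazzeo's Carleman estimate \cite{Ma3}, in the form given in \cite[\S3]{Bi2}.
\end{enumerate}

On the leading coefficient of a polyhomogeneous tensor with leading exponent
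$\mu$, the operator $L$ acts as
\begin{equation}\label{ind}
\mu(m-\mu)+c ,
\end{equation}
where $c=0$ on tangential tracefree tensors, $c=n$ on the mixed components
$z_{ri}$, and $c=2m$ on the span of $g$ and $dr^2$. The divergence acts as
\begin{equation}\label{inddiv}
(\dv z)_r=(m-\mu)z_{rr}-\textstyle\sum_iz_{ii},\qquad (\dv z)_i=(n-\mu)z_{ri}.
\end{equation}
Write $\lambda=s(m-s)$ with $m/2<s\le m$. By (2) and \eqref{ind}, an $L^2$
solution of $Lv=\lambda v$ has the form
\begin{equation}\label{Phi}
v=x^s\Phi+O(x^{s+\ep}),
\end{equation}
with $\Phi$ a smooth tracefree tensor on $\Sigma$. If $w=x^mw_m+O(x^{m+\ep})$,
$Lw=O(x^{m+\ep})$, $k=\gamma+O(x^{1/2})$ and $Lk=O(x^{1/2})$, then Green's formula
gives
\begin{equation}\label{green}
\int_M\big(\langle Lw,k\rangle-\langle w,Lk\rangle\big)
=m\int_\Sigma\langle w_m,\gamma\rangle .
\end{equation}

\begin{lemma}\label{radial}
Let $w=O(x^{m+\ep})$ be polyhomogeneous, with $E'w=O(x^b)$ for some $b>m$. There is
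$\xi=O(x^{m+\ep})$ such that $\tilde w=w-\delta^*\xi$ satisfies
$\tilde w(\partial_r,\cdot)=0$ near $\Sigma$, and $\tilde w=O(x^{b'})$ for all $b'<b$.
\end{lemma}

\begin{proof}
The gauge condition is a triangular system of linear ODEs in $r$ for $\xi$. We
integrate it from $r=\infty$, which preserves polyhomogeneity. Suppose $\tilde w$
has leading exponent $\mu\in(m,b)$. The $rr$-component of $E'\tilde w$ shows that
$\mu(\mu-2)$ times the trace of the leading coefficient vanishes. The tangential
components show that $\mu(m-\mu)$ times its tracefree part vanishes. So the
coefficient is zero, a contradiction.
\end{proof}

\subsection{Poincar\'e-Einstein metrics}
Call a class $[h]$ on $\Sigma$ \emph{asymmetric} if no nonempty open set carries
a nonzero conformal Killing field or an Einstein metric conformal to $h$. Such
classes are residual. For conformal Killing fields this is proved in \cite{LS}. A
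conformally Einstein metric has Cotton tensor equal to the contraction of its Weyl
tensor with a vector. That fails on an open dense set of $3$-jets, so it suffices
to intersect over a countable base of open sets.

\begin{lemma}\label{extend}
Let $g$ have asymmetric conformal infinity, and let $z$ be a real analytic
symmetric $2$-tensor on $M$. If $z=\delta^*\xi$ near $\Sigma$, then $\xi$ extends
to a solution on $M$. The same holds for the equation $z=\nabla^2u-ug$.
\end{lemma}

\begin{proof}
Einstein metrics are analytic, and solutions of either equation are parallel
sections of an analytic connection on a bundle of jets. Local solutions therefore
continue along all paths, as in \cite{No}. It remains to show that the homogeneous
equations have no nonzero local solutions, for then all continuations agree.
Continue such a solution to the interior of a half-ball at $\Sigma$, and put
$\bar g=x^2g$.

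A Killing field $Y$ is conformal Killing for $\bar g$, so it extends smoothly to
$\Sigma$. It is tangent to $\Sigma$, since $\mathcal L_Y\bar g=2(Yx/x)\bar g$. Its
restriction is conformal Killing, hence zero. A conformal Killing field that
vanishes on a hypersurface has zero $2$-jet there, so $Y=0$.

If $\nabla^2u=ug$, then $\sigma=xu$ makes $\bar\nabla^2\sigma+\sigma\bar P$ pure
trace, where $\bar P$ is the Schouten tensor of $\bar g$. This equation has finite
type, so $\sigma$ extends smoothly to $\Sigma$ and is determined by its $2$-jet at
a point. Now $\Sigma$ is totally geodesic, and $\bar P|_{T\Sigma}$ is the Schouten
tensor of $h$ \cite{FG}. Thus $\sigma^{-2}h$ is Einstein wherever $\sigma\ne0$, so
$\sigma|_\Sigma=0$. The equation then gives $\bar\nabla^2\sigma=0$ on $\Sigma$.
Hence $\sigma$ has the $2$-jet of a constant multiple of the solution $x$. So $u$
is constant, and therefore zero.
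\end{proof}

We recall the deformation theory of \cite{GL,Bi1,Lee}. Conformal classes near
$[h]$ are parametrized as $[h+\gamma]$ with $\tr_h\gamma=0$. Extend $\gamma$ to $M$
using a fixed cutoff in $x$. For a fixed large $j$, define
\[
\mathcal F(\gamma,z)=E_{g'}+\delta_{g'}^*\beta_g(g'),\qquad g'=g+\gamma+z .
\]
This is an analytic map from a neighbourhood of zero in
$C^{j+2,\alpha}(\Sigma)\times C^{j+2,\alpha}_{1/2}$ to $C^{j,\alpha}_{1/2}$, with
derivative $\frac12L(\gamma+z)$ at zero. By the Bianchi identity, its small zeros
have $\beta_g(g')=0$ and are Einstein.

Conversely, suppose $g'$ is Poincar\'e-Einstein and $\rho^2g'$ is $C^\infty$-close
to $\rho^2g$. Then $g'$ is isometric to a small zero of $\mathcal F$, with
$[h+\gamma]$ its conformal infinity. To see this, put $g'$ in normal form relative
to $h+\gamma$, and solve the gauge condition using the invertibility of
$2\beta\delta^*$.

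If $g$ is nondegenerate, the small zeros form an analytic family $G(\gamma)$. Its
derivative at zero is the unique solution of
\begin{equation}\label{k}
Lk=0,\qquad k=\gamma+O(x^{1/2}),
\end{equation}
and $\tr k=0$ by \eqref{id}.

\begin{proposition}\label{sard}
If $g$ has asymmetric conformal infinity, then the conformal infinities of the
degenerate Poincar\'e-Einstein metrics in some neighbourhood of $g$ form a nowhere
dense set.
\end{proposition}

\begin{proof}
Let $\mathcal K=\ker L$. Its elements are TT by \eqref{id}, and have the form
$\kappa=x^m\kappa_m+O(x^{m+\ep})$. Suppose $\kappa_m=0$. Biquard's theorem
\cite[Th\'eor\`eme 2]{Bi2} states that an infinitesimal Einstein deformation with
no radial components and of size $o(x^m)$ vanishes near $\Sigma$. By Lemmas
\ref{radial} and \ref{extend}, $\kappa=\delta^*\xi$ on $M$ with $\xi$ decaying.
Then $(m-\Delta)\xi=2\beta\kappa=0$, so $\kappa=0$.

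By \eqref{green}, there is thus a space $V$ of smooth tensors $\gamma$, of
dimension $\dim\mathcal K$, such that $D\mathcal F$ is an isomorphism on
$V\oplus\mathcal K^\perp$. Write $\gamma=\gamma'+a$ with $a\in V$ and $\gamma'$ in
a fixed complement, and let $\kappa$ be the component of $z$ in $\mathcal K$. The
small zeros of $\mathcal F$ are parametrized by $(\gamma',\kappa)$, with
$a=A(\gamma',\kappa)$.

At a degenerate zero $g'$, take $0\ne\kappa'\in\ker L_{g'}$ and solve
$\beta_g(\kappa'-\delta^*_{g'}\xi)=0$. This gives a nonzero element of
$\ker D_z\mathcal F$, so $D_\kappa A$ is singular. As $\kappa$ ranges over a small
closed ball, the values $\gamma'+A(\gamma',\kappa)$ at such singular points form a
relatively closed set. By Sard's theorem it meets each $\gamma'+V$ in a null set.
Since $V$ consists of smooth tensors, it is nowhere dense in the $C^\infty$
topology.
\end{proof}

\section{The Bach tensor}

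Each smooth metric $\bar g'$ on $\bar M$ is conformal to a unique complete metric
$\hat g$ of scalar curvature $-nm$, its singular Yamabe metric. The conformal
factor is polyhomogeneous, and its expansion is locally determined below relative
order $n$ \cite{ACF,Ma2}. The tensor $\hat E:=E_{\hat g}$ is TT for $\hat g$.

\begin{lemma}\label{yam}
Let $g$ be Poincar\'e-Einstein. As $\bar g'\to\rho^2g$ in $C^{n+1}(\bar M)$, we have
$\hat g\to g$ in the unweighted norm $C^n(M,g)$. If $\bar g'$ obeys the Neumann
condition, then $\hat E\in H^j$ for all $j$. If $\hat E=0$, then $\hat g$ is
Poincar\'e-Einstein.
\end{lemma}

\begin{proof}
The metrics $\rho^{-2}\bar g'$ converge to $g$ in $C^{n,\alpha}_0$. The linearized
Yamabe operator is a multiple of $n-\Delta$, which is invertible at weight zero.
The implicit function theorem and uniqueness give the first claim.

If $\sigma$ is as in the Neumann condition, then $\sigma^{-2}\bar g'$ has scalar
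curvature $-nm+O(x^{n/2})$. Hence $\hat g=(1+O(x^{n/2}))\sigma^{-2}\bar g'$ and
$\hat E=O(x^{n/2})$. The volume form is comparable to $x^{-n}dx\,dV_h$, which
gives the second claim. Finally, an Einstein scale solves a linear equation of
finite type, so it is smooth on $\bar M$.
\end{proof}

\begin{proposition}\label{sel4}
If $n=4$ and $\nu_2(g)=0$, then $g$ has the selection property.
\end{proposition}

\begin{proof}
By \eqref{id}, every $L^2$ solution of $Lv=2v$ is TT. So
$\|z\|_{H^2}\le C\|(L_g-2)z\|_{L^2}$ for all $z\in H^2$. For a metric of scalar
curvature $-12$, formula (3.1) of \cite{AW} reads
\[
2B=-(L-2)E+E*E ,
\]
where $E*E$ is a universal algebraic expression quadratic in $E$. Let $\bar g'$ be
Bach-flat, obey the Neumann condition, and be close to $\rho^2g$. Then $\hat g$ is
Bach-flat, and Lemma \ref{yam} gives
\[
\|\hat E\|_{H^2}\le C\|(L_g-L_{\hat g})\hat E\|_{L^2}+C\|\hat E*\hat E\|_{L^2}
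\le\tfrac12\|\hat E\|_{H^2}<\infty .
\]
Thus $\hat E=0$.
\end{proof}

\section{Proof of the main theorem}

In this section $n\ge4$ is even and $\lambda=s(m-s)$ with $m/2<s<m$. The metric $g$
is nondegenerate and has asymmetric conformal infinity.

\subsection{Eigentensors at infinity}

\begin{proposition}\label{uc}
If $v$ is an $L^2$ TT solution of $Lv=\lambda v$ and $\Phi\equiv0$ in \eqref{Phi},
then $v=0$.
\end{proposition}

\begin{proof}
Suppose first that $\lambda\ne n-2$, and that $v$ has a leading exponent $\mu>s$.
By \eqref{inddiv}, the components $v_{rr}$ and $v_{ri}$ of the leading coefficient
vanish unless $\mu=n$. If $\mu=n$, then \eqref{ind} shows that $L-\lambda$ acts on
them by $n-2-\lambda$ and $-\lambda$, so again they vanish. The tangential
tracefree part vanishes because $\mu>s$. Hence $v=O(x^\infty)$. Since
$|\Delta v|\le C|v|$, estimate \eqref{carl} gives $v=0$ near $\Sigma$, and then
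everywhere by analyticity.

Now let $\lambda=n-2$, so that $s=m-1$. Here $v_{rr}$ has an extra free coefficient
at order $x^n$, which we remove by a gauge transformation. Put
$\mathcal Au=\nabla^2u-ug$ and $f=\Delta u-nu$. Commuting derivatives gives
\[
\tr\mathcal Au=f,\qquad \dv\mathcal Au=df,\qquad
(L-\lambda)\mathcal Au=-\mathcal Af .
\]
Near $\Sigma$, solve $\partial_r^2u-u=v_{rr}$ by integrating from infinity. Then
$u=O(x^{s+\ep})$ is polyhomogeneous, and $z=v-\mathcal Au$ satisfies
\begin{equation}\label{z}
z_{rr}=0,\qquad \dv z=d\tr z,\qquad (L-\lambda)z=-\mathcal A(\tr z).
\end{equation}
Suppose $z$ has a leading exponent $\mu>s$. By \eqref{inddiv}, the leading
coefficient obeys $(\mu-1)\sum z_{ii}=0$ and $(n-\mu)z_{ri}=0$. So it is tracefree,
and the last equation of \eqref{z} shows as before that it vanishes. Thus
$z=O(x^\infty)$.

System \eqref{z} is not elliptic, so we couple an elliptic equation to radial ODEs,
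following the strategy of \cite{Bi2}. Let
$\psi_{abc}=\nabla_az_{bc}-\nabla_bz_{ac}$, a $T^*M$-valued $2$-form. Its exterior
derivative is a curvature term linear in $z$. Its divergence equals
$\Delta z-\nabla\dv z$ plus such terms, and by \eqref{z} the two Hessians of
$\tr z$ in this expression cancel. The Weitzenb\"ock formula now gives
\begin{equation}\label{psi}
|\Delta\psi|\le C(|z|+|\nabla z|).
\end{equation}
Let $\eta=z(\partial_r,\cdot)$. Since $z_{rr}=0$,
\begin{align*}
(\nabla_r\eta)(Y)&=\psi(\partial_r,Y,\partial_r)-2\eta(\nabla_Y\partial_r),\\
(\nabla_rz)(Y,Z)&=\psi(\partial_r,Y,Z)+(\nabla_Y\eta)(Z)-z(\nabla_Y\partial_r,Z).
\end{align*}
Integration by parts in $r$ gives $\Lambda\|U\|_0\le C\|\nabla_rU\|_0$ for
$U=O(x^\infty)$, with no condition at $r_0$. Differentiate the first ODE twice and
the second once, and apply this inequality. For large $\Lambda$ we obtain
\[
\|\eta\|_2\le C\Lambda^{-1}\|\psi\|_2,\qquad
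\|z\|_1\le C\Lambda^{-1}(\|\psi\|_1+\|\eta\|_2)\le C\Lambda^{-1}\|\psi\|_2 .
\]
Let $\zeta$ be a cutoff supported in $\{r>r_0\}$ and equal to $1$ for $r\ge r_1$.
By \eqref{carl} and \eqref{psi},
\[
\Lambda^{-1/2}\|\zeta\psi\|_2\le C\Lambda^{-1}\|\zeta\psi\|_2+Ce^{\Lambda r_1}.
\]
Letting $\Lambda\to\infty$ gives $\psi=0$ for $r>r_1$. The ODEs then give $z=0$
there. By Lemma \ref{extend}, $v=\mathcal Au$ on all of $M$. Taking the trace
gives $\Delta u=nu$. Since $u$ decays, $u=0$ and $v=0$.
\end{proof}

\subsection{The variation of an eigenvalue}
Consider the operator $\mathcal P_\gamma=(L-\lambda,\dv,\tr)$ of the metric
$G(\gamma)$, from $H^2$ to $L^2$. It depends analytically on $\gamma$, and has
closed range and finite-dimensional kernel. Let $\Pi$ be the projection onto the
range of $\mathcal P_0$. For $v\in\ker\mathcal P_0$ and $\gamma$ in a small ball
$\mathcal U\subset C^{j+2,\alpha}(\Sigma)$, there is a unique
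$v(\gamma)\in v+(\ker\mathcal P_0)^\perp$ with $\Pi\mathcal P_\gamma v(\gamma)=0$,
and it is analytic in $\gamma$. Therefore
\begin{equation}\label{Z}
\nu_\lambda(G(\gamma))=\nu_\lambda(g)\iff
\mathcal P_\gamma v(\gamma)=0\ \text{ for all }v\in\ker\mathcal P_0 .
\end{equation}

\begin{proposition}\label{key}
If $\nu_\lambda(g)>0$, then \eqref{Z} fails for some smooth $\gamma\in\mathcal U$.
\end{proposition}

The proof runs to the end of Section 4.4. Suppose that \eqref{Z} holds for all
smooth $\gamma\in\mathcal U$, and fix $0\ne v\in\ker\mathcal P_0$. By Proposition
\ref{uc}, $\Phi\not\equiv0$.

For a symmetric endomorphism $K$, put $g_K=g(e^K\cdot,e^K\cdot)$, and identify a
tensor $u$ with $u(e^K\cdot,e^K\cdot)$. With this identification, let
\[
q_K(u,u)=\int_M\big(|\nabla u|^2-2\langle\Ro u,u\rangle-\lambda|u|^2\big)\,dV ,
\]
computed in the metric $g_K$. Write $q'[k]$ and $q''[k]$ for the first two
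derivatives of $q_{tk}$ at $t=0$. Define tensors $T$, $S(k)$ and $\mathcal N(k)$ by
\begin{gather*}
q'[k](v,v)=\int\langle T,k\rangle,\qquad
q'[k](v,u)=\int\langle S(k),u\rangle,\\
\mathcal N(k)=\partial_t^2E_{g_{tk}}\big|_{t=0}.
\end{gather*}
All three are natural differential expressions of order at most two. The tensor
$T$ is quadratic in $v$, so it is polyhomogeneous and $O(x^{2s})$. Since
$q_0(v,\cdot)=0$, diffeomorphism invariance gives $\dv T=0$.

Let $R$ be the inverse of $L-\lambda$ on the orthogonal complement of its kernel,
extended by zero on the kernel. Set
\[
\mathcal I(k)=q''[k](v,v)-2\int\langle S(k),RS(k)\rangle .
\]

\begin{lemma}\label{second}
There is a tensor $\tilde w$, of size $O(x^{b})$ for every $b<2s$, with the
following property. For every smooth $\gamma$, the solution $k$ of \eqref{k} has
$S(k)\perp\ker(L-\lambda)$ and
\begin{equation}\label{sv}
\mathcal I(k)=\int\langle J\tilde w,\mathcal N(k)\rangle .
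\end{equation}
\end{lemma}

\begin{proof}
Write $G(2t\gamma)=g_{K_t}$. Then $\dot K=k$, and $\ddot K$ is bounded in $C^2$. By
\eqref{Z} there is a smooth path $v_t$ in $H^2$ with $v_0=v$ and
$q_{K_t}(v_t,\cdot)=0$. One differentiation gives
\[
(L-\lambda)\dot v=-S(k),\qquad \int\langle T,k\rangle=0 .
\]
A second differentiation, paired with $v$, gives
\begin{equation}\label{sv1}
\mathcal I(k)+\int\langle T,\ddot K\rangle=0 .
\end{equation}

Solve $Lw=J^{-1}T$ in $L^2$. Since $\beta J^{-1}T=-\dv T=0$, equation \eqref{id}
gives $\beta w=0$, and so $2JE'w=T$. As $2s>m$, we have
$w=x^mw_m+O(x^{m+\ep})$ with $w_m$ tangential and tracefree. Because $k$ is
tracefree, \eqref{green} gives
\[
m\int_\Sigma\langle w_m,\gamma\rangle=\int\langle T,k\rangle=0
\]
for every $\gamma$. Hence $w_m=0$. Lemma \ref{radial} now provides $\tilde w$ of
the stated size with $2JE'\tilde w=T$.

Differentiating the Einstein equation twice gives $2E'\ddot K+\mathcal N(k)=0$.
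Since $\tilde w=o(x^m)$, we may integrate by parts without a boundary term:
\[
\int\langle T,\ddot K\rangle=2\int\langle J\tilde w,E'\ddot K\rangle
=-\int\langle J\tilde w,\mathcal N(k)\rangle .
\]
With \eqref{sv1}, this proves \eqref{sv}.
\end{proof}

\subsection{The model computation}
On the hyperbolic half-space $x^{-2}(dx^2+\sum dy_i^2)$, consider fields that
depend only on $(x,y_1)$ and are $2\pi$-periodic in $y_1$. Integrate them against
$x^{-n}dx$ and average in $y_1$. Cutting off in $y$ shows that $L\ge m^2/4$ on such
fields, so $L-\lambda$ has a positive inverse.

Let $a=F(x)\cos y_1$ be the harmonic function with $F(0)=1$ and $F$ exponentially
decaying. Thus $F$ is a multiple of $x^{m/2}K_{m/2}(x)$, and $F=(1+x)e^{-x}$ when
$n=4$. With $e^i=dy_i/x$, the two polarizations are
\[
\tau_1=e^2\otimes e^2-e^3\otimes e^3,\qquad \tau_2=e^2\otimes e^3+e^3\otimes e^2 .
\]
For a constant tangential tracefree tensor $\Phi$, put
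$\Phi_1=\frac12(\Phi_{22}-\Phi_{33})$ and $\Phi_2=\Phi_{23}$. Let
$\mathcal Q(\Phi,\tau)$ be the quantity $\mathcal I(a\tau)$ computed in this model
with $v=x^s\Phi$. The integrals converge because $2s>m$.

\begin{lemma}\label{model}
We have $L(a\tau_i)=0$ and $\mathcal N(a\tau_1)=\mathcal N(a\tau_2)$. There is a
constant $c=c(n,s)>0$ such that
\[
\mathcal Q(\Phi,\tau_1)-\mathcal Q(\Phi,\tau_2)=-c\,(\Phi_1^2-\Phi_2^2).
\]
\end{lemma}

\begin{proof}
Rotation of the $(y_2,y_3)$-plane through $\pi/4$ fixes $a$ and sends
$(\tau_1,\tau_2)$ to $(\tau_2,-\tau_1)$. So it changes the sign of
$\mathcal N(a\tau_1)-\mathcal N(a\tau_2)$. Symmetric $2$-tensors have rotation
weights at most $2$ in absolute value, so this difference is zero.

The rotation also changes the sign of the quadratic form
$\mathcal Q(\cdot,\tau_1)-\mathcal Q(\cdot,\tau_2)$. That form therefore has
weights $\pm4$ only, and is a combination of $\Phi_1^2-\Phi_2^2$ and
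$\Phi_1\Phi_2$. The reflection $y_3\mapsto-y_3$ excludes the second term. The
rotation gives $\mathcal Q(\tau_1,\tau_2)=\mathcal Q(\tau_2,\tau_1)$, so
\begin{equation}\label{c}
c=\mathcal Q(\tau_2,\tau_1)-\mathcal Q(\tau_1,\tau_1).
\end{equation}

The metric $g_{a\tau_1}$ has the hyperbolic volume form. It is the doubly warped
product
\[
g_B+e^{2f_2}dy_2^2+e^{2f_3}dy_3^2,\qquad f_2=r+a,\quad f_3=r-a,
\]
over the hyperbolic space $B$ of dimension $n-2$. In its orthonormal frame we have
$\nabla_{e_i}e^i=-df_i$ and $\nabla_{e_i}\omega=\langle\omega,df_i\rangle e^i$, for
$i=2,3$ and $\omega\in T^*B$. The curvatures not tangent to $B$ are
\[
R_{2323}=-\langle df_2,df_3\rangle,\qquad
R_{\cdot\,i\,\cdot\,i}=-\nabla_B^2f_i-df_i\otimes df_i .
\]
The reflections in $y_2$ and $y_3$ split the quadratic form into four uncoupled
sectors. We need two of them.

For $u=\phi\tau_2$, the formulas above give
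\begin{equation}\label{odd}
|\nabla u|^2-2\langle\Ro u,u\rangle
=2|d\phi|^2+2\phi^2|df_2-df_3|^2=2|d\phi|^2+8\phi^2|da|^2 .
\end{equation}
For $u=b+u_2\,e^2\otimes e^2+u_3\,e^3\otimes e^3$ with $b$ a tensor on $B$, the same
quantity equals
\[
|du_2|^2+|du_3|^2+2|u_2df_2+u_3df_3|^2+4\sum_{i=2,3}u_i\langle b,\nabla_B^2f_i\rangle
\]
plus terms involving $b$ alone. Put $u_2=p+\phi$ and $u_3=p-\phi$. The terms
containing $\phi$ are
\begin{equation}\label{even}
2|d\phi|^2+8\phi^2|da|^2
+8\phi\big(\langle b,\nabla_B^2a\rangle+2p\langle dr,da\rangle\big).
\end{equation}
The last bracket is $\langle\hess a,u\rangle$, where $\hess$ is the Hessian of the
$n$-dimensional hyperbolic metric.

These formulas hold for any function $a$. Taking $a=0$ shows that
$L(\phi\tau_i)=-(\Delta\phi)\tau_i$, which gives $L(a\tau_i)=0$. Next take
$\phi=x^s$. By \eqref{odd} and \eqref{even}, the term $q''[a\tau_1](v,v)$ is the
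same for $\Phi=\tau_1$ and $\Phi=\tau_2$. The source $S(a\tau_1)$ is zero for
$\Phi=\tau_2$, and equals $S_0=4x^s\hess a\ne0$ for $\Phi=\tau_1$. Hence \eqref{c}
gives
\[
c=2\int\langle S_0,(L-\lambda)^{-1}S_0\rangle>0 .\qedhere
\]
\end{proof}

\subsection{The high-frequency limit}
We return to $(M,g)$. At a point where $\Phi\ne0$, choose an orthonormal eigenbasis
of $\Phi$ with $\Phi_{22}\ne\Phi_{33}$. Extend it to a local orthonormal frame on
$\Sigma$ with $e_1=\nabla\vartheta$, where $\vartheta$ is the signed distance from
a hypersurface. This defines $\tau_1,\tau_2,\Phi_1,\Phi_2$ near the point. Choose a
smooth $\chi\not\equiv0$ supported where $\Phi_1^2>\Phi_2^2$. For
$\tau\in\{\tau_1,\tau_2\}$, let $k_N^\tau$ solve \eqref{k} with
$\gamma=\chi\cos(N\vartheta)\tau$.

\begin{lemma}\label{wkb}
For every $\ell$, and with up to two covariant derivatives,
\[
k_N^\tau=\chi F(Nx)\cos(N\vartheta)\,\tau
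+O\big(N^{-1}(1+Nx)^{-\ell}+N^{-\ell}\big),
\]
where the first term is cut off to a fixed collar.
\end{lemma}

\begin{proof}
In our frame, $L$ is a polynomial in $x\partial_x$ and the $xe_i$. Its matrix
coefficients are smooth on $\bar M$ and have the hyperbolic values at $x=0$. With
$t=Nx$, Taylor expansion in $x$ gives
\[
L\big(e^{iN\vartheta}u(t,y)\big)\sim
e^{iN\vartheta}\big(\hat L+N^{-1}L_1+N^{-2}L_2+\cdots\big)u .
\]
Here $\hat L$ is the ordinary differential operator induced by the model $L$ on the
mode $e^{iy_1}$. Each $L_i$ is a differential operator in $t\partial_t$ and
$\partial_y$ whose coefficients are polynomials in $t$ divisible by $t$.

Let $\mathcal S$ consist of the tensors all of whose $t\partial_t$- and
$y$-derivatives are $O(t^{1/2}(1+t)^{-\ell})$ for every $\ell$. At $t=0$, half the
exponents of $\hat L$ are at most $0$ and half are at least $m$, by \eqref{ind}. At
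infinity the solutions split equally into exponentially growing and decaying ones.
No nonzero solution decays at both ends, since $L\ge m^2/4$ in the model. Variation
of parameters therefore inverts $\hat L$ on $\mathcal S$.

Start with $u_0=\chi F(t)\tau$, which solves $\hat Lu_0=0$ by Lemma \ref{model}.
Solve $\hat Lu_i=-\sum_{p=1}^iL_pu_{i-p}$ successively in $\mathcal S$. Truncate
$\operatorname{Re}(e^{iN\vartheta}\sum N^{-i}u_i)$ at high order, and cut it off to
the collar. The result has boundary value $\gamma$, and its image under $L$ is
$O(N^{-\ell})$ in $C^{0,\alpha}_{1/2}$. Since $L$ is invertible at this weight, it
differs from $k_N^\tau$ by $O(N^{-\ell})$.
\end{proof}

\begin{lemma}\label{limit}
As $N\to\infty$,
$N^{2s-m}\,\mathcal I(k_N^\tau)\to\int_\Sigma\chi^2\mathcal Q(\Phi,\tau)\,dV_h$.
\end{lemma}

\begin{proof}
In the variable $t=Nx$ we have
\[
v=N^{-s}t^s(\Phi+O(x^\ep)),\qquad dV=N^mt^{-n}(1+O(x))\,dt\,dV_h .
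\]
In a natural differential expression, replacing $g$ by the model metric costs a
factor $O(x)$. So does letting a derivative fall on $\chi$, $\Phi$ or the frame. By
Lemma \ref{wkb} and dominated convergence, $N^{2s-m}q''[k_N^\tau](v,v)$ is
therefore, up to $o(1)$, the integral of $\chi^2$ times the model integrand at
$(t,y_1)=(Nx,N\vartheta)$. The Riemann--Lebesgue lemma replaces this integrand by
its average in $y_1$. This gives the first term of $\mathcal Q$.

In the same way, if $S_\Phi$ denotes the model source, then
\[
S_N:=S(k_N^\tau)=N^{-s}\chi\,S_{\Phi(y)}(Nx,N\vartheta)+o(N^{m/2-s})
\quad\text{in }L^2 .
\]
Fix $\delta>0$. In the model, approximate $(L-\lambda)^{-1}S_\Phi$ in $H^2$, to
within $\delta|\Phi|$, by a smooth tensor $U_\Phi$. We may take $U_\Phi$ linear in
$\Phi$, in the first Fourier mode in $y_1$, and compactly supported in
$0<t<\infty$. Put $U_N=N^{-s}\chi\,U_{\Phi(y)}(Nx,N\vartheta)$. Then
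\[
\|S_N-(L-\lambda)U_N\|_{L^2}\le(C\delta+o(1))N^{m/2-s}.
\]
Since $S_N\perp\ker(L-\lambda)$,
\[
\int\langle S_N,RS_N\rangle=\int\langle S_N,U_N\rangle
+\int\langle RS_N,S_N-(L-\lambda)U_N\rangle .
\]
Multiply by $N^{2s-m}$. The first integral converges to
$\int_\Sigma\chi^2\int\langle S_\Phi,U_\Phi\rangle$. The second is at most
$C\delta+o(1)$, because $R$ is bounded. Letting $\delta\to0$ gives the second term
of $\mathcal Q$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
The model values of $\mathcal N$ agree for the two polarizations, by Lemma
\ref{model}. Hence Lemma \ref{wkb} gives, for every $\ell$,
\[
|\mathcal N(k_N^{\tau_1})-\mathcal N(k_N^{\tau_2})|
\le C\big(N^{-1}(1+Nx)^{-\ell}+N^{-\ell}\big).
\]
Subtract the two instances of \eqref{sv}, and use $\tilde w=O(x^{2s-\ep})$. We obtain
\[
\mathcal I(k_N^{\tau_1})-\mathcal I(k_N^{\tau_2})
=O(N^{m-2s-1+\ep})=o(N^{m-2s}).
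\]
But by Lemmas \ref{model} and \ref{limit},
\[
N^{2s-m}\big(\mathcal I(k_N^{\tau_1})-\mathcal I(k_N^{\tau_2})\big)\longrightarrow
-c\int_\Sigma\chi^2(\Phi_1^2-\Phi_2^2)\,dV_h<0 .
\]
This is a contradiction.
\end{proof}

\subsection{The main theorems for $n=4$}

\begin{proof}[Proof of Theorem \ref{spec}]
Up to diffeomorphism, there are countably many compact manifolds with boundary
identified with $\Sigma$. On each, the Poincar\'e-Einstein metrics form a second
countable space in the $C^\infty$ topology of $\rho^2g$. Discard the meagre set of
classes that are not asymmetric. By Proposition \ref{sard} and a countable cover,
the remaining classes with a degenerate filling form a meagre set.

Now fix $\nu\ge1$, and let $g$ be nondegenerate with asymmetric conformal infinity
and $\nu_\lambda(g)=\nu$. The smooth $\gamma\in\mathcal U$ satisfying \eqref{Z}
form a relatively closed set. If it had an interior point, analyticity along lines
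would make it contain every smooth $\gamma\in\mathcal U$, contrary to Proposition
\ref{key}. So the conformal infinities of the metrics near $g$ with
$\nu_\lambda=\nu$ form a nowhere dense set. A countable cover and a union over
$\nu$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{spec} with $n=4$ and $\lambda=2<9/4$, and then Proposition
\ref{sel4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The conformally Poincar\'e-Einstein members of the path form an open set, by
Theorem \ref{main}. The implicit function theorem used in Lemma \ref{yam} applies
at any singular Yamabe metric. So $\hat g$ varies continuously in $C^2$, and the
condition $\hat E=0$ is also closed.
\end{proof}

\section{Higher dimensions}

Let $n\ge6$ be even, and put
\[
\lambda_i=i(m-i),\qquad 1\le i\le \tfrac n2-1 .
\]
Each $\lambda_i$ lies in $(0,m^2/4)$. We use two facts about the obstruction tensor.

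First, $\mathcal O$ is a universal linear combination of contractions of products
of $\ric$ and its covariant derivatives of order at most $n-2$
\cite[Chapter 3]{FG}. The full curvature tensor is not needed, because each step
of the Fefferman-Graham recursion differentiates $\ric(h_x)$ in $x$, and this
produces only covariant derivatives of earlier coefficients. Substitute
$\ric=E-mg$. Einstein metrics have $\mathcal O=0$, so
\begin{equation}\label{O}
\mathcal O_g=\mathcal D_gE_g+\mathcal Y_g(E_g).
\end{equation}
Here $\mathcal D_g$ is a natural linear operator of order $n-2$, and every term of
$\mathcal Y_g$ is at least quadratic in $E_g$ and its derivatives of order at most
$n-2$.

Second, Matsumoto \cite{Mat} showed that at a metric with $E_g=0$, the
linearization of $\mathcal O$ on TT tensors is a nonzero multiple of
$L\prod_i(L-\lambda_i)$.

\begin{proposition}\label{seln}
If $g$ is nondegenerate and $\nu_{\lambda_i}(g)=0$ for all $i$, then $g$ has the
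selection property.
\end{proposition}

\begin{proof}
Write $H^\infty=\bigcap_jH^j$. Let $z\in H^\infty$ be TT. Then $k=2L^{-1}z$ is TT
by \eqref{id}, and $E'k=z$. Linearizing \eqref{O} in the direction $k$ shows that
$\mathcal D_gz$ is a fixed nonzero multiple of $\prod_i(L-\lambda_i)z$. Each factor
is Fredholm, preserves the TT tensors, and is injective on them. Thus
$\|z\|_{H^{n-2}}\le C\|\mathcal D_gz\|_{L^2}$.

A general $z\in H^\infty$ is the sum of a TT tensor, a multiple of $g$, and the
tracefree part of some $\delta^*\xi$. The elliptic equation for $\xi$ is coercive,
because $\ric=-mg$. It follows that
\begin{equation}\label{est}
\|z\|_{H^{n-2}}\le
C\big(\|\mathcal D_gz\|_{L^2}+\|\dv_gz\|_{H^{n-3}}+\|\tr_gz\|_{H^{n-2}}\big).
\end{equation}

Let $\bar g'$ be close to $\rho^2g$, have $\mathcal O=0$, and obey the Neumann
condition. By Lemma \ref{yam}, $\hat E\in H^\infty$, $\hat g-g$ is small in $C^n$,
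and $\hat E$ is small in $C^{n-2}$. With respect to $\hat g$, the tensor $\hat E$
is TT and satisfies $\mathcal D_{\hat g}\hat E=-\mathcal Y_{\hat g}(\hat E)$. So
for $z=\hat E$, the right side of \eqref{est} is at most
$\frac12\|\hat E\|_{H^{n-2}}$. Hence $\hat E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Intersect the residual sets given by Theorem \ref{spec} for the finitely many
values $\lambda_i$, and apply Proposition \ref{seln}. The proof of Corollary
\ref{cor} is unchanged.
\end{proof}

\end{document}
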